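# Infinitely many KAM tori determine a typical analytic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trujillo proved that two analytic systems commute if they share the KAM tori over a $C^\infty$-uniqueness set of frequencies. We weaken the hypothesis and strengthen the conclusion, in every dimension, for a residual and prevalent set of analytic potentials. For Hamiltonian flows, any sequence of tori of the KAM curve with distinct energies and non-parallel frequencies suffices, and the second Hamiltonian is then a function of the first. A symplectic map is determined by its restriction to any infinite, relatively compact family of KAM tori. Under Trujillo's hypothesis, the second map is an iterate of the first. The main tool is a Poincaré–Fermi theorem for individual systems.

## 1. Introduction

### 1.1 Known results

Carminati, Marmi and Sauzin [CMS] proved that the KAM curve of a standard map is determined by its values on a set of frequencies of positive measure.

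Trujillo [Tr, Theorems 3.2 and 3.5] treated analytic near-integrable maps and flows on $\mathbb T^d\times\mathbb R^d$. A set $\Gamma$ is a *$C^\infty$-uniqueness set at $\omega_0\in\Gamma$* if every smooth function vanishing on $\Gamma$ is flat at $\omega_0$. Suppose a second analytic system preserves the KAM tori $T_\omega$, $\omega\in\Gamma$. Trujillo proves that:

- the two systems commute near $T_{\omega_0}$;
- they coincide if the frequencies agree;
- for flows, one Hamiltonian is a function of the other if the frequencies are parallel.

The later work I know of concerns $d=1$. Fierobe, Kaloshin and Trujillo [FKT] show that an analytic billiard-like map is determined by its parametrized KAM curve on a set with an accumulation point. Helfter [He] shows that, for prevalent standard maps, a jet of Mather's $\beta$-function locally determines the potential within suitable finite-dimensional families. For $d\ge2$, the best result I know is still [Tr]. Its hypothesis excludes every $\Gamma$ contained in a smooth hypersurface.

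We will reduce the problem to the non-existence of invariant manifolds of dimension strictly between $d$ and $2d$. Following Poincaré and Fermi, this was studied in [BFGG] for families of manifolds depending regularly on a perturbation parameter. We need it for one fixed system. For fixed generic systems there are results on the absence of first integrals [Si], divergence of normal forms [Kr], and triviality of $C^1$ centralizers [BCW]. These do not exclude a single invariant manifold.

### 1.2 Setting

"Analytic" means real analytic. Let $M$ be open in $\mathbb A=\mathbb T^d\times\mathbb R^d$, and let $\pi(q,p)=q$. A *system* is an analytic exact symplectic embedding $F:M\to\mathbb A$ with $d\ge1$, or an analytic Hamiltonian $H:M\to\mathbb R$ with $d\ge2$. It need not be near-integrable.

Put $\mathbb L=\mathbb Z$ for maps and $\mathbb L=\{0\}$ for flows, and let $\langle x\rangle=\operatorname{dist}(x,\mathbb L)$. Write $\omega\in DC(\gamma,\tau)$ if $\langle k\cdot\omega\rangle\ge\gamma|k|^{-\tau}$ for all $k\in\mathbb Z^d\setminus\{0\}$.

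Let $T=\{(q,\eta(q))\}\subset M$ be an invariant analytic Lagrangian graph. Suppose its dynamics is linear with Diophantine frequency $\omega$ in the coordinate $\theta=h^{-1}(q)$. Here $h$ is an analytic diffeomorphism of $\mathbb T^d$ homotopic to the identity, with $h(0)=0$. In the symplectic chart
$$\Sigma_0(\theta,I)=\big(h(\theta),\ \eta(h(\theta))+Dh(\theta)^{-\top}I\big)$$
the map is $(\theta+\omega+B(\theta)I,\,I)+O(|I|^2)$. For a flow, the vector field is $(\omega+B(\theta)I,\,0)+O(|I|^2)$. We call $T$ a *KAM torus* if $B=\int B(\theta)\,d\theta$ is invertible.

A *KAM curve* of a flow is a $C^\infty$ embedding $\Psi:\mathbb T^d\times O\to M$, with $O\subset\mathbb R^d$ open, having the following property for some fixed $\gamma,\tau$. For each $\omega\in O\cap DC(\gamma,\tau)$, the map $\Psi(\cdot,\omega)$ is a linearizing parametrization of a KAM torus $T_\omega$ of frequency $\omega$. The KAM theorem [Pö] provides such curves in the setting of [Tr].

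A set $\Gamma\subset O\cap DC(\gamma,\tau)$ is *special* if it is covered by finitely many lines through $0$ and finitely many sets $\{\omega:H|_{T_\omega}=\text{const}\}$.

A family of tori is *Zariski dense* in a connected open set $\mathcal D$ if no nonzero analytic function on $\mathcal D$ vanishes on all of them.

**Potentials.** Fix $\rho>0$. Let $\mathcal P$ be the Hilbert space of real functions $U$ on $\mathbb T^d$ with $\|U\|^2=\sum|\widehat U(k)|^2e^{2\rho|k|}<\infty$. Put
$$H_U=H+U\circ\pi,\qquad F_U=\Theta_U\circ F,\qquad \Theta_U(q,p)=(q,p-\nabla U(q)).$$
Let $\mu$ be the centred Gaussian measure on $\mathcal P$ whose coefficients in the real $L^2$-orthonormal Fourier basis are independent, with standard deviation $e^{-2\rho|k|}$ at frequency $k$.

A set is *negligible* if it lies in a countable union of closed sets all of whose translates are $\mu$-null. A property holds for *typical* $U$ if it holds outside a negligible set. It is then prevalent [HSY]. It also holds on a residual set, since $\mu$ has full support.

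### 1.3 New results

In each theorem, one set of typical potentials works for all tori, all frequency sets and all second systems.

**Theorem A (flows).** *Let $H$ be any analytic Hamiltonian and let $U$ be typical. Take any KAM curve of $H_U$ and any non-special $\Gamma\subset O\cap DC(\gamma,\tau)$ that is relatively compact in $O$. Let $\mathcal D\subset M$ be a connected open set containing $T_\omega$ for all $\omega\in\overline\Gamma$.*

1. *The tori $T_\omega$, $\omega\in\Gamma$, are Zariski dense in $\mathcal D$.*
2. *If the flow of an analytic $L:\mathcal D\to\mathbb R$ preserves these tori, then $dL\wedge dH_U\equiv0$. Near each of them, $L=\varphi\circ H_U$ with $\varphi$ analytic.*
3. *If moreover $L$ has rotation vector $\omega$ on $T_\omega$ for all $\omega\in\Gamma$, then $L-H_U$ is constant.*

Thus $\Gamma$ may be an arbitrarily sparse sequence on a curve. Part 2 assumes nothing about the motion of $L$ on the tori.

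**Theorem B (maps).** *Let $F$ be any analytic exact symplectic embedding and let $U$ be typical. Let $T_1,T_2,\dots$ be any distinct KAM tori of $F_U$ lying in a compact subset of a connected open set $\mathcal D\subset M$.*

1. *The $T_n$ are Zariski dense in $\mathcal D$. Hence an analytic map $G:\mathcal D\to\mathbb A$ that agrees with $F_U$ on every $T_n$ equals $F_U$.*
2. *If $G:\mathcal D\to\mathbb A$ is analytic and symplectic, preserves each $T_n$, and commutes with $F_U$ on each $T_n$, then near all but finitely many $T_n$ it is an iterate of $F_U$.*
3. *Every analytic symplectic germ along a KAM torus $T$ of $F_U$ that preserves $T$ and commutes with $F_U$ equals $F_U^n$ for some $n\in\mathbb Z$. In particular, under the hypotheses of [Tr, Theorem 3.2] for $F_U$, one has $G=F_U^n$ near $T_{\omega_0}$.*

No uniformity of Diophantine constants or analyticity widths is required of the $T_n$.

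A KAM torus of a flow always lies in two invariant analytic manifolds of intermediate dimension. One is its energy level. The other is its *ray cylinder*, the union of the nearby tori with frequencies $\lambda\omega$ (see §2).

**Theorem C.** *Fix any system and let $U$ be typical. Let $T$ be a KAM torus of the perturbed system. Consider germs along $T$ of invariant analytic manifolds $V\supset T$ with $d<\dim V<2d$. For maps, there are none. For flows, every such $V$ has the same tangent spaces along $T$ as the energy level or the ray cylinder.*

### 1.4 Sharpness and limits

**Zariski density is the exact criterion for commutation, for every Hamiltonian.** If $L$ preserves a Lagrangian torus, it is constant on it. So $\{H,L\}$ vanishes on every common torus, and Zariski density gives $\{H,L\}\equiv0$. This contains the commutation statement of [Tr, Theorem 3.5].

Conversely, suppose $f\not\equiv0$ vanishes on the tori. Then $H+f^2$ and $H+f^2\sin2\pi q_1$ have the same motion as $H$ on them. At least one of the two fails to commute with $H$, because $\partial_{p_1}H\not\equiv0$.

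**Finitely many tori never suffice.** Take $f=\prod_i|p-\eta_i(q)|^2$.

**Special sets always fail locally.** Let $\Gamma$ be special and $\omega_*\in\overline\Gamma$. By local uniqueness of KAM tori, the tori of $\Gamma$ near $T_{\omega_*}$ lie in the union of its energy level and its ray cylinder. A nonzero analytic germ along $T_{\omega_*}$ vanishes on that union.

**"Typical" cannot be replaced by "all".** For $H=|p|^2/2$ or $F(q,p)=(q+p,p)$, the tori over an affine hyperplane of frequencies are not Zariski dense. Moreover, all translations in $q$ preserve all the tori.

**What remains open.** For maps with $d\ge2$, I do not know whether commutation on the $T_n$ can be dropped from Theorem B(2).

## 2. Preliminaries

We use standard facts about complex and real analytic sets [Ch, BM, Fe], and the following facts (N), (I) and (R).

**(N) Birkhoff normal form** (see [EFK] and [Kr, §1.1]). For every $r\ge2$ there are an analytic symplectic chart
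$$\Sigma=\Sigma_0\circ\big(\theta+O(|I|),\,I+O(|I|^2)\big)$$
and a polynomial $\Omega(I)=\omega+BI+\cdots$ with the following property. In this chart the map is $(\theta+\Omega(I),I)+O(|I|^r)$, or the vector field is $(\Omega(I),0)+O(|I|^r)$.

Invertibility of $B$ is not needed. The construction solves finitely many cohomological equations. Its complex domains and bounds therefore depend only on $r$, the Diophantine constants, and the complex domains and bounds of the system, $\eta$ and $h^{\pm1}$. Borel's lemma, applied to the generating function, gives the case $r=\infty$ with $\Sigma$ and $\Omega$ smooth.

**(I) Invariant series.** Consider a power series in $I$ whose coefficients are smooth functions on $\mathbb T^d$. Suppose it is invariant modulo $O(|I|^r)$ under substitutions $\theta\mapsto\theta+t\omega+O(|I|)$, with $t=1$ for maps and all $t\in[0,1]$ for flows. Then its terms of degree $<r$ do not depend on $\theta$. Indeed, the first $\theta$-dependent term would be invariant under a dense set of translations.

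**(R) Ray cylinders.** Let $K_1$ be the linearizing parametrization of a KAM torus of $H$. The equation
$$X_H\circ K_\lambda=DK_\lambda\cdot\lambda\omega$$
has a solution analytic in $(\theta,\lambda)$ for $\lambda$ near $1$. Its formal solution in powers of $\lambda-1$ is unique up to translation of $\theta$. This is Kolmogorov's theorem with an analytic parameter, applied to $H/\lambda$; see [Mo].

Differentiating at $\lambda=1$ shows that the $I$-component of $\partial_\lambda K_\lambda$ is $B^{-1}\omega$. So these tori form an analytic manifold of dimension $d+1$, the ray cylinder.

On a KAM curve, $\lambda\omega\in DC(\gamma,\tau)$ for $\lambda\ge1$. By formal uniqueness, $\Psi(\theta,\lambda\omega)$ is therefore at distance $O(|\lambda-1|^\infty)$ from the ray cylinder of $T_\omega$.

**Lemma 1.** *Let $V\supset T$ be a germ of invariant analytic manifold of dimension $d+j$. There is a $j$-dimensional subspace $W\subset\mathbb R^d$ such that, in either chart $\Sigma_0$ or $\Sigma$, $V$ is a graph*
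$$I=s+\phi(\theta,s),\qquad s\in W,\quad \phi\in W^\perp,\quad \phi=O(|s|^2).$$
*In the chart $\Sigma$, $\phi(\theta,s)=\bar\phi(s)+O(|s|^r)$ for a polynomial $\bar\phi$.*

*Proof.* The tangent space of $V$ at $(\theta,0)$ has the form $\mathbb R^d\times W_\theta$. The linearized dynamics along $T$ preserves the $I$-component of tangent vectors. So $W_\theta$ is constant on orbits, hence constant. This gives the graph. Invariance gives $\phi(\theta+t\Omega(s+\phi),s)=\phi(\theta,s)+O(|s|^r)$, and (I) applies. ∎

We call $W$ the *direction* of $V$. The energy level has direction $\omega^\perp$, and the ray cylinder has direction $\mathbb RB^{-1}\omega$.

## 3. Proof of Theorem C

The obstruction is Poincaré's: certain resonant Fourier coefficients of a perturbation must vanish. The difficulty is that $V$ need not depend continuously on $U$, so we cannot differentiate in $U$. We replace differentiation by an $\varepsilon$-entropy count in the spirit of Kolmogorov and Vitushkin [KT].

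The dynamics recovers $V$ from its intersection with one fibre. At precision $e^{-CN}$ and polynomially small scale, this intersection has $O((N/\log N)^{d-1})$ parameters. There are at least $cN^{d-1}$ resonant conditions.

The theorem is empty for $d=1$, so assume $d\ge2$.

### 3.1 Compact classes

Let $V$ violate Theorem C, with direction $W$ of dimension $j$, $1\le j\le d-1$. There are unit vectors $v\in W$, $\nu\in W^\perp$ and $\xi\in\mathbb R^d$ with
$$\xi\cdot Bv\ne0,\qquad \xi\cdot\nu\ne0,\qquad\text{and, for flows, }\ \xi\cdot\omega=0.$$
For flows, this holds because neither $BW$ nor $W^\perp$ is contained in $\mathbb R\omega$.

Identify $W$ isometrically with $\mathbb R^j$, and write the graph of Lemma 1 in the chart $\Sigma_0$ as $I=\psi(\theta,u)$, $u\in\mathbb R^j$. Fix $j$, an exhaustion of $M$ by compact sets $M_\Lambda$, and $\Lambda\in\mathbb N$. A *datum* is a tuple $(\omega,B,v,\nu,\xi,h,\eta,\psi)$ of the above form such that:

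- $|\omega|,|B|\le\Lambda$ and $\omega\in DC(1/\Lambda,\Lambda)$;
- $|\xi\cdot Bv|\ge1/\Lambda$ and $|\xi\cdot\nu|\ge1/\Lambda$;
- the graph of $\eta$ lies in $M_\Lambda$;
- $h^{\pm1}-\mathrm{id}$, $\eta$ and $\psi$ extend holomorphically to $|\operatorname{Im}\theta|<1/\Lambda$, $|u|<1/\Lambda$, with modulus at most $\Lambda$.

Say that $U$ *realizes* the datum if $\|U\|\le\Lambda$ and, for the system perturbed by $U$:

- the graph of $\eta$ is an invariant Lagrangian torus with conjugacy $h$, frequency $\omega$ and matrix $B$, not necessarily invertible;
- the germ defined by $\psi$ is invariant.

By Montel's theorem, the data form a compact space. Realization is a closed relation, since it consists of identities between Taylor coefficients along the torus. Hence the potentials realizing some member of a closed set of data form a closed set.

Let $\mathcal E=\mathcal E_{\Lambda,j}$ be the set of all potentials realizing a datum. Every $U$ violating Theorem C belongs to some $\mathcal E_{\Lambda,j}$. It suffices to prove that all translates of $\mathcal E$ are $\mu$-null.

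Below, $N$ is a large integer. Constants $C,c>0$ are independent of $N$, the data and the potentials.

### 3.2 Cells

The map $w(u)=\Sigma_0(0,\psi(0,u))$ parametrizes $V\cap\{q=0\}$. Given $b>1$, a *cell* is a closed set of data in which any two members satisfy:

**(c1)** their components differ by at most $N^{-d-2}$, functions being compared on the complex domain of half the size;

**(c2)** $|w(u)-w'(u)|\le e^{-bN}$ for $|u|\le N^{-1/2}$.

**Lemma 2.** *For fixed $b$, the data are covered by $\exp(o(N^d))$ cells.*

*Proof.* For (c1), it suffices to specify the Fourier–Taylor coefficients of degree at most $C\log N$ to precision $N^{-C}$. This gives at most $\exp(C(\log N)^{2d+1})$ possibilities.

For (c2), truncate the Taylor series of $u\mapsto w(N^{-1/2}u)$ at degree $\lceil3bN/\log N\rceil$. The error on the unit ball is at most $e^{-bN}/4$. At most $C(N/\log N)^j$ bounded coefficients remain, and it suffices to specify them to precision $e^{-2bN}$. This gives at most $\exp(CN(N/\log N)^j)$ possibilities. Finally, $j\le d-1$. ∎

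### 3.3 The key lemma

**Lemma 3.** *There are $a,c'>0$ such that the following holds for every $b>1$ and all large $N$. To each cell one can attach a space $E$ of real trigonometric polynomials of degree at most $aN$, with $\dim E\ge c'N^{d-1}$, such that no potentials $U,U'$ realizing data of this cell satisfy*
$$U'-U\in E,\qquad e^{-bN}\le\|U'-U\|_{L^2}\le e^{-N}.\tag{1}$$

*Proof.* **Step 0: the space $E$.** Fix a datum in the cell and mark it with stars. Let $\kappa>0$ be a small constant, chosen in Step 5. Put
$$\mathcal K=\{k\in\mathbb Z^d:\ |k-N\xi_*|\le N/(4\Lambda^2),\ \ \langle k\cdot\omega_*\rangle\le\kappa\}.$$

The group $\mathbb Z^d\cdot\omega_*+\mathbb L$ is dense in $\mathbb R$, and $\omega_*$ ranges over a compact set of vectors with this property. So there is $R_\kappa$ such that every point of $\mathbb R^d$ (for maps) or of $\omega_*^\perp$ (for flows) lies within $R_\kappa$ of some $k$ with $\langle k\cdot\omega_*\rangle\le\kappa$. To find $k$, take a nearest lattice point and correct it by a bounded integer vector. Hence $\#\mathcal K\ge c_\kappa N^{d-1}$.

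By (c1), every datum in the cell and every $k\in\mathcal K$ satisfy
$$\langle k\cdot\omega\rangle\le2\kappa,\qquad |k\cdot Bv|\ge \frac N{2\Lambda},\qquad |k\cdot\nu|\ge\frac N{2\Lambda}.\tag{2}$$

Let $Q$ be a real trigonometric polynomial with spectrum in $\mathcal K\cup(-\mathcal K)$. On a fixed complex strip, $Q\circ h_*^{-1}$ is bounded by $e^{CN}\|Q\|_{L^2}$. For a large constant $a$, its Fourier truncation $P$ at degree $aN$ therefore differs from it by at most $e^{-N}\|Q\|_{L^2}$ on $\mathbb T^d$.

Let $E$ be the space of these $P$. The norms $\|P\|_{L^2}$ and $\|Q\|_{L^2}$ are comparable, so $\dim E=2\#\mathcal K$. Also
$$\|P\|_{C^i}\le CN^{i+d/2}\|P\|_{L^2}\qquad(i=1,2).$$
By (c1), $\|P\circ h-Q\|_{L^2}=o(\|P\|_{L^2})$ for every datum in the cell. Thus
$$\Big(\sum_{k\in\mathcal K}|\widehat{P\circ h}(k)|^2\Big)^{1/2}\ge c_1\|P\|_{L^2}\qquad(P\in E).\tag{3}$$
The constants $a$ and $c_1$ do not depend on $\kappa$ or $b$.

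Now suppose (1) holds. Put $P=U'-U$ and $\sigma=\|P\|_{L^2}$, so that $\|P\|_{C^2}\le N^{d+2}\sigma$. Let $V,V'$ be the two invariant manifolds.

We work in the chart $\Sigma$ of order $r$ for $U$. The order $r$ will be chosen in terms of exponents $A_1$ and $A$ below. **These exponents depend only on $d$ and $\Lambda$.** Multiplicative constants may depend on $r$.

Write $V$ as in Lemma 1. By (c1) and the implicit function theorem, $V'$ is a graph
$$I=s+\phi(\theta,s)+Y(\theta,s),\qquad Y\in W^\perp,$$
where $Y$ is holomorphic and uniformly bounded on a fixed complex neighbourhood of $\mathbb T^d\times\{0\}$. By analytic continuation, the invariance of $V$ and $V'$ holds on a neighbourhood of fixed size. Set
$$J(s)=s+\bar\phi(s),\qquad \alpha(s)=\Omega(J(s)),\qquad \mathcal R=\mathbb T^d\times\{s\in W:|s|\le1/N\}.$$
Here $\alpha(s)=\omega+Bs+O(|s|^2)$ is a polynomial with bounded degree and coefficients.

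**Step 1: many frequencies equidistribute in polynomial time.** Fix a unit vector $u\in W$. For $0<|k|\le N^{12}$ and $l\in\mathbb L$, let $f(t)=k\cdot\alpha(tu)-l$. We need only consider $|l|\le CN^{12}$, since otherwise $|f|\ge1$ on the unit disc.

On that disc $|f|\le CN^{12}$, while $|f(0)|\ge cN^{-12\Lambda}$. By Jensen's formula, $f$ has at most $12\Lambda+13$ zeros $t_i$ in $|t|\le2/N$.

Write $f=f_1\prod(t-t_i)$. Then $|f_1(0)|\ge|f(0)|$, and the maximum principle gives $|f_1|\le C_1N^{12}$. Apply Harnack's inequality to $\log(C_1N^{12}/|f_1|)$ on $|t|<2/N$. It gives
$$|f_1(t)|\ge cN^{-36\Lambda-24}\qquad(|t|\le1/N).$$

Remove the real $t$ within $N^{-12d-19}$ of one of these zeros, for all of the $O(N^{12(d+1)})$ pairs $(k,l)$. The removed set has length $O(N^{-7})$. The remaining points $s=tu$ satisfy
$$\langle k\cdot\alpha(s)\rangle\ge N^{-A_1}\qquad(0<|k|\le N^{12})\tag{4}$$
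for an integer $A_1=A_1(d,\Lambda)$. Call $s$ *good* if (4) holds and $|s|\le N^{-1}-N^{-6}$. Since $u$ was arbitrary, the good points are $2N^{-6}$-dense in $\{|s|\le1/N\}$.

Put $t_N=N^{A_1+6d+1}$. We claim that, for good $s$, every orbit segment $\theta_0+t\alpha(s)$, $0\le t\le t_N$, is $N^{-6}$-dense in $\mathbb T^d$. Here $t$ is an integer for maps.

Take a smooth bump function $\chi\ge0$ of integral $1$, rescaled to any ball of radius $N^{-6}$. Then $\sum|\widehat\chi(k)|\le CN^{6d}$, and the sum over $|k|>N^{12}$ is $o(1)$. By (4), the average of $\chi$ along the segment is
$$1+O(N^{6d+A_1}/t_N)+o(1)>0.$$
This proves the claim.

**Step 2: $Y$ is small on a fine net.** Require $r$ to be so large that $t_N^2N^{1-r}\le N^{-7}$. Let $s$ be good.

The map $\theta\mapsto\pi\Sigma(\theta,s+\phi(\theta,s))$ is a diffeomorphism close to $h$. So $V\cap\{q=0\}$ contains a point $x_0$ with graph coordinates $(\theta_0,s)$. This point is $w(u)$ for some $|u|\le C/N$. By (c2) and (1), there is $x_0'\in V'$ within $C\sigma$ of $x_0$.

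Let $x_t\in V$ and $x_t'\in V'$ be their orbits under the respective systems. By (N), for $0\le t\le t_N$ the graph coordinates of $x_t$ are
$$(\theta_t,s_t)=(\theta_0+t\alpha(s),\,s)+O(t_N^2N^{-r}).$$
As $s$ and $t$ vary, these points form a $CN^{-6}$-dense subset of $\mathcal R$.

Let $\Delta_t$ be the distance from $x_t$ to $x_t'$ in the norm $|\delta\theta|/t_N+|\delta I|$. On $|I|\le2/N$, the remainder in (N) has derivative $O(N^{1-r})$. While both orbits remain in that region, the increment of $\Delta_t$ in one step (for flows, its derivative) is at most
$$C\big(t_N^{-1}+t_NN^{1-r}\big)\Delta_t+CN^{d+2}\sigma.$$
Gronwall's inequality gives $\Delta_t\le Ct_NN^{d+2}\sigma$. Since $\sigma\le e^{-N}$, both orbits do remain in the region up to time $t_N$. The two graphs are uniformly Lipschitz, so
$$|Y(\theta_t,s_t)|\le Ct_N^2N^{d+2}\sigma.\tag{5}$$

**Step 3: $Y$ is small on all of $\mathcal R$.** Let $Y_N$ be the Fourier–Taylor truncation of $Y$ at degree $N^2$. Then
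$$\|Y-Y_N\|_{C^1(\mathcal R)}\le Ce^{-cN^2}\le\sigma.$$
Bernstein's inequality in $\theta$ and Markov's inequality on the ball $|s|\le1/N$ give
$$\sup_{\mathcal R}|DY_N|\le CN^5\sup_{\mathcal R}|Y_N|.$$
Since (5) holds on a $CN^{-6}$-dense set,
$$\sup_{\mathcal R}|Y_N|\le Ct_N^2N^{d+2}\sigma+CN^{-1}\sup_{\mathcal R}|Y_N|.$$
Therefore, for some $A=A(d,\Lambda)\ge d+2$,
$$\|Y\|_{C^1(\mathcal R)}\le N^A\sigma.\tag{6}$$
We now fix $r$, requiring also that $r\ge A+d$.

**Step 4: the linearized equation.** Put
$$\widetilde P=P\circ\pi\circ\Sigma,\qquad P_s(\theta)=\widetilde P(\theta,J(s)),\qquad \Pi_s=\mathrm{pr}_{W^\perp}-D\bar\phi(s)\,\mathrm{pr}_W.$$
We claim that, for $|s|\le1/(2N)$ and up to errors $O(N^{A+1-r}\sigma)$,
$$\begin{aligned}Y(\theta+\alpha(s),s)-Y(\theta,s)&=-\Pi_s\nabla P_s(\theta+\alpha(s))&&\text{for maps},\\ \alpha(s)\cdot\partial_\theta Y(\theta,s)&=-\Pi_s\nabla P_s(\theta)&&\text{for flows}.\end{aligned}\tag{7}$$

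Let $g(\theta,I)=\mathrm{pr}_{W^\perp}I-\phi(\theta,\mathrm{pr}_WI)$. Then $g=0$ on $V$ and $g=Y$ on $V'$. At points with $|I|\le2/N$ and $\mathrm{pr}_WI=s$, we have $Dg=(0,\Pi_s)+O(N^{1-r})$. Let $x'\in V'$ have graph coordinates $(\theta,s)$.

For maps, let $\Phi,\Phi'$ be the two maps in the chart $\Sigma$, and write
$$g(\Phi'x')-g(x')=[g(\Phi x')-g(x')]+[g(\Phi'x')-g(\Phi x')].$$
Both $\Phi x'$ and $\Phi'x'$ equal $(\theta+\alpha(s),J(s))+O(N^{-r})$. We treat the three terms in turn.

- Since $\Phi'x'\in V'$, (6) shows that the left side equals the left side of (7), up to the stated error.
- The analytic function $g\circ\Phi-g$ is $O(|I|^r)$ and vanishes on $V$. So the first bracket is $O(N^{1-r}|Y|)$.
- We have $\Phi'=\Sigma^{-1}\Theta_P\Sigma\circ\Phi$ and
$$\Sigma^{-1}\Theta_P\Sigma=\mathrm{id}+(\partial_I\widetilde P,-\partial_\theta\widetilde P)+O(\|P\|_{C^1}^2).$$
So the second bracket equals the right side of (7), up to the stated error. The quadratic terms are absorbed because $\sigma\le e^{-N}$.

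For flows, the two vector fields differ by $(\partial_I\widetilde P,-\partial_\theta\widetilde P)$. Differentiate the identity $g=Y$ on $V'$ along the second field. The derivative of $g$ along the first field is $O(|I|^r)$ and vanishes on $V$, so it is $O(N^{1-r}|Y|)$ at $x'$. By (6), the remaining terms give (7).

**Step 5: resonances.** Put $\varrho=5\Lambda\kappa/N$, and assume $10\Lambda\kappa\le1$. For $k\in\mathcal K$ and $|t|\le\varrho$, the function $t\mapsto k\cdot\alpha(tv)$ has derivative $k\cdot Bv+O(1)$. By (2), there is $s_k\in[-\varrho,\varrho]\,v$ with $k\cdot\alpha(s_k)\in\mathbb L$.

At $s=s_k$, the $k$-th Fourier coefficient of the left side of (7) is zero. Also $|\Pi_{s_k}k|\ge|k\cdot\nu|-C\ge cN$. Hence $|\widehat{P_{s_k}}(k)|\le CN^{A-r}\sigma$. Since $\#\mathcal K\le CN^d$,
$$\sum_{k\in\mathcal K}|\widehat{P_{s_k}}(k)|^2\le CN^{-d}\sigma^2.\tag{8}$$

On the other hand, $P_{tv}$ is $P$ composed with a family of diffeomorphisms that are uniformly smooth, as are their inverses. Thus
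$$\|\partial_tP_{tv}\|_{L^2}\le C\|\nabla P\|_{L^2}\le CN\sigma.$$
By Cauchy–Schwarz and Parseval,
$$\sum_{k\in\mathcal K}|\widehat{P_{s_k}}(k)-\widehat{P_0}(k)|^2\le\varrho\int_{-\varrho}^{\varrho}\|\partial_tP_{tv}\|_{L^2}^2\,dt\le C_2^2\kappa^2\sigma^2,\tag{9}$$
with $C_2$ independent of $\kappa$ and $b$. Choose $\kappa$ so that $C_2\kappa\le c_1/2$. Since $P_0=P\circ h$, (8) and (9) contradict (3) for large $N$. ∎

### 3.4 The measure estimate

Take $b=2\rho a+3$, and let $U$ be distributed according to any translate of $\mu$. Fix a cell. Let $m=\dim E$, so that $c'N^{d-1}\le m\le CN^d$.

Condition on the component of $U$ that is $L^2$-orthogonal to $E$. The conditional law on $E$ is Gaussian. Its inverse covariance is the restriction to $E$ of the quadratic form $\sum e^{4\rho|k|}|\widehat P(k)|^2$. So its covariance lies between $e^{-4\rho aN}\mathrm{Id}$ and $\mathrm{Id}$. Consequently:

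- any ball of radius $e^{-bN}$ has probability at most $e^{(2\rho a-b)Nm}=e^{-3Nm}$;
- the complement of the ball of radius $N^d$ about the mean has probability at most $2^{m/2}e^{-N^{2d}/4}\le e^{-Nm}$.

Consider the potentials in this slice that realize a datum of the cell and lie in the ball of radius $N^d$. A maximal subset with mutual distances greater than $e^{-N}$ has at most $(3N^de^N)^m$ elements. By Lemma 3, the balls of radius $e^{-bN}$ about these elements cover all such potentials.

The probability of realizing a datum of the cell is therefore at most
$$(3N^de^{-2N})^m+e^{-Nm}\le2e^{-c'N^d}.$$
By Lemma 2, the probability of $\mathcal E$ is at most $\exp(o(N^d)-c'N^d)$. Letting $N\to\infty$ proves Theorem C. ∎

## 4. From infinitely many tori to an invariant manifold

The next lemma holds for every system.

**Lemma 4.** *Let $T_n$ be distinct KAM tori whose union has compact closure $\mathcal X$ in a connected open set $\mathcal D\subset M$. Suppose they are not Zariski dense in $\mathcal D$. After passing to a subsequence, there is an irreducible complex analytic subset $Z$ of a complex neighbourhood of $\mathcal X$ such that:*

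1. *$Z$ contains every $T_n$, and $d<\dim_{\mathbb C}Z<2d$;*
2. *no proper analytic subset of $Z$ contains infinitely many $T_n$;*
3. *each $T_n$ lies in a germ of invariant real analytic manifold $V_n\subset Z$ with $\dim_{\mathbb R}V_n=\dim_{\mathbb C}Z$.*

*For flows, $Z$ is smooth along $T_n$, and $V_n$ is its real part there.*

*Proof.* Consider the complex analytic subsets of complex neighbourhoods of $\mathcal X$ that contain infinitely many $T_n$. Choose one, $Z$, of least dimension. By hypothesis, $\dim Z<2d$.

Only finitely many irreducible components of $Z$ meet $\mathcal X$. By the identity theorem, each torus contained in $Z$ lies in one of them. So we may take $Z$ irreducible, and (2) follows from the minimality of its dimension.

Distinct KAM tori are disjoint, because their dynamics is minimal. Each is a graph, so it has $d$-volume at least $1$. A real analytic set of dimension at most $d$ has locally finite $d$-volume. Hence $\dim Z>d$. Let $\overline Z$ denote the complex conjugate of $Z$.

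*Flows.* Consider the points of $Z$ at which $X_Hg=0$ for every local holomorphic function $g$ vanishing on $Z$. By coherence of the ideal sheaf, they form an analytic set. It contains all the $T_n\subset Z$, so by (2) it equals $Z$.

Thus $X_H$ preserves the ideal sheaf of $Z$. Its flow therefore preserves $Z$, $\overline Z$ and $S=\operatorname{Sing}(Z\cup\overline Z)$. Since $\dim S<\dim Z$, only finitely many $T_n$ lie in $S$. The others are disjoint from $S$, by minimality of their dynamics. Along those contained in $Z$, the set $Z=\overline Z$ is smooth, and we take its real part.

*Maps.* Near $\mathcal X$, put $S=\operatorname{Sing}(Z\cup\overline Z\cup F^{-1}Z)$. Again only finitely many $T_n$ lie in $S$. Let $T\subset Z$ be one of the others. Then $T\cap S$ is closed and nowhere dense in $T$.

At $x\in T\setminus S$, the three germs $Z_x$, $\overline Z_x$ and $(F^{-1}Z)_x$ are smooth and equal. We claim that
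$$F^i(Z_x)\subset Z_{F^ix}\qquad(x\in T\setminus S,\ i\in\mathbb Z).$$
This is clear when the orbit segment from $x$ to $F^ix$ avoids $S$. Such $x$ are dense in $T$. The general case follows from the identity theorem on a small connected piece of the manifold $Z$ near $x$.

By the claim, two of the smooth germs $F^i(Z_x)$ coincide whenever they have the same base point. By minimality of the dynamics, their base points cover $T$. They therefore glue to an invariant complex manifold along $T$, contained in $Z$ and stable under conjugation. Take its real part. ∎

## 5. Proof of Theorem A

Let $U$ satisfy Theorem C, and write $H$ for $H_U$.

**Part 1.** Since $\Gamma$ is not special, we can choose inductively $\omega_n\in\Gamma$ that are pairwise non-parallel and whose tori $T_n$ have pairwise distinct energies. We may assume $\omega_n\to\omega_*\in\overline\Gamma$.

Suppose the $T_n$ are not Zariski dense, and apply Lemma 4. By Theorem C, after passing to a subsequence, one of the following cases holds.

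*Case 1: every $V_n$ has direction $\omega_n^\perp$.* Then $Z$ is a hypersurface, with reduced local equations $g=0$. Its analytic subset $\{dg\wedge dH=0\}$ contains all the $T_n$, so it equals $Z$. Hence $H$ is constant on the connected regular part of $Z$. This contradicts the choice of distinct energies.

*Case 2: every $V_n$ has the direction of the ray cylinder of $T_n$.* Let $y_n$ and $y_*$ be the points of $T_n$ and $T_{\omega_*}$ over $q=0$. The set $Z\cap\{q=0\}$ is a smooth complex curve near each $y_n$. So the $y_n$ lie in the real part of the union of its one-dimensional components.

Near $y_*$, this real set is a finite union of analytic half-branches. Hence there is an arc $c:[0,\varepsilon)\to Z\cap\mathbb A$, analytic also at $0$, with $c(0)=y_*$ and $c(t_n)=y_n$ along a subsequence, where $t_n\downarrow0$.

Write $c(t)=\Psi(\theta(t),\varpi(t))$ with $\theta,\varpi$ smooth. Then $\varpi(t_n)=\omega_n$. Since $c'(t_n)$ is tangent to $V_n$, (R) gives $\varpi'(t_n)\in\mathbb R\omega_n$. So the derivative of $\varpi/|\varpi|$ vanishes at every $t_n$, and is therefore flat at $0$. Thus
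$$\varpi(t)=\lambda(t)\omega_*+O(t^\infty),\qquad \lambda=|\varpi|/|\omega_*|.$$

By (R), $c(t)$ is at distance $O(t^\infty)$ from the ray cylinder of $T_{\omega_*}$. The arc and the cylinder are both analytic, so $c(t)$ lies in the cylinder for small $t$. Then infinitely many $\omega_n$ are parallel to $\omega_*$, a contradiction.

**Part 2.** As observed in §1.4, Part 1 gives $\{H,L\}\equiv0$. Fix $\omega\in\Gamma$. In the chart $\Sigma_0$ of $T_\omega$,
$$L=\text{const}+\omega^L(\theta)\cdot I+O(|I|^2).$$
Since $L$ is a first integral, $\omega^L$ is constant along the linear flow, hence constant. It is the rotation vector of $L$ on $T_\omega$.

Suppose $\omega^L\notin\mathbb R\omega$. For every $t\in\mathbb R$, the level set of $L+tH$ through $T_\omega$ is then an $H$-invariant analytic hypersurface with direction $(\omega^L+t\omega)^\perp$. These directions are all distinct, whereas Theorem C allows at most two. So $\omega^L\in\mathbb R\omega$.

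Thus $dL\wedge dH$ vanishes at every point of every $T_\omega$, $\omega\in\Gamma$. By Part 1, it vanishes on $\mathcal D$. Each $T_\omega$ has a neighbourhood on which $H$ is a submersion with connected fibres. There $L=\varphi\circ H$ with $\varphi$ analytic.

**Part 3.** If $\omega^L=\omega$ for all $\omega\in\Gamma$, then $d(L-H)$ vanishes at every point of these tori. By Part 1, it vanishes on $\mathcal D$. ∎

## 6. Proof of Theorem B

The Zariski density in Part 1 is immediate from Lemma 4 and Theorem C. To compare two maps, apply it to the components of their difference after embedding $\mathbb A$ analytically in a Euclidean space.

For the other parts we use the actions of periodic orbits. Let $\vartheta=p\cdot dq$, and write $F^*\vartheta-\vartheta=dS$. Then
$$F_U^*\vartheta-\vartheta=dS_U,\qquad S_U=S-U\circ\pi\circ F.$$
If $F_U^mx=x$, put $\mathcal A_U^m(x)=\sum_{i=0}^{m-1}S_U(F_U^ix)$.

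**Lemma 5.** *For typical $U$, the following holds for all $m\ge1$. If $x,y$ are fixed by $F_U^m$ and $\mathcal A_U^m(x)=\mathcal A_U^m(y)$, then $\pi y=\pi F_U^ix$ for some $0\le i<m$.*

*Proof.* If the conclusion fails, the counting measures of the two projected orbits differ. So some element $P$ of the real Fourier basis satisfies
$$\delta:=\sum_{i=0}^{m-1}\big(P(\pi F_U^ix)-P(\pi F_U^iy)\big)\ne0.$$
Fix $m$, $P$ and $\Lambda$. The potentials admitting such a pair, with both orbits in $M_\Lambda$ and $|\delta|\ge1/\Lambda$, form a closed set. By Fubini's theorem, it suffices to show that this set meets every line $U+\mathbb RP$ in a countable set.

Consider the triples $(t,x,y)$ such that $x,y$ are fixed by $F_{U+tP}^m$, have equal actions, and satisfy $\delta\ne0$. They form an analytic subset of an open set, hence a countable union of connected analytic manifolds.

Take a smooth path in one of these manifolds, and put $x_i=F_{U+tP}^ix$. The vector $\dot x_{i+1}-DF_{U+tP}\,\dot x_i$ is vertical, so $\vartheta$ vanishes on it. Therefore
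$$dS_{U+tP}(\dot x_i)=\vartheta(\dot x_{i+1})-\vartheta(\dot x_i).$$
These terms telescope, so the derivative of the action of $x$ is $-\dot t\sum_iP(\pi x_i)$. The same holds for $y$. Equality of the actions gives $\dot t\,\delta=0$. Hence $t$ is constant on each of the manifolds. ∎

### Proof of Part 3

Let $U$ satisfy Lemma 5, and write $F,S$ for $F_U,S_U$. Let $G$ preserve $T$ and commute with $F$ near $T$. Use (N) with $r=\infty$, so that
$$F=(\theta+\Omega(I),I)+O(|I|^\infty).$$
The map $\Omega$ is a local diffeomorphism, since $B$ is invertible.

**The form of $G$.** The map $G|_T$ commutes with a minimal translation, so it is a translation. Write $G=(\theta+g_1,g_2)$. Modulo flat terms, commutation reads
$$g_2\circ F=g_2,\qquad g_1\circ F-g_1=\Omega(g_2)-\Omega(I).$$
By (I), the Taylor series of $g_2$ does not depend on $\theta$. Averaging the second equation in $\theta$ gives $g_2=I+O(|I|^\infty)$. Applying (I) again, we obtain a smooth $\beta$ with
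$$G=(\theta+\beta(I),I)+O(|I|^\infty).\tag{10}$$

**$G$ preserves actions.** The closed form $G^*\vartheta-\vartheta$ has zero periods on $T$, so it equals $du$ near $T$ for some function $u$. Commutation gives
$$S\circ G-S=u\circ F-u+\text{const}.$$
Integrating over $T$ with respect to $d\theta$ shows that the constant is zero. So $x$ and $Gx$ have equal actions whenever $x$ has a periodic orbit close to $T$.

**Periodic points.** We use the Birkhoff–Lewis construction [BL]. For large $m$, let
$$\mathcal Q_m=\{z\in\mathbb Z^d:|z-m\omega|_\infty\le\sqrt m\},$$
and for $z\in\mathcal Q_m$ put $I_z=\Omega^{-1}(z/m)=O(m^{-1/2})$.

On $|I|\le Cm^{-1/2}$, the iterates $F^i$, $0\le i\le m$, differ from $(\theta+i\Omega(I),I)$ by $O(m^{-\infty})$ in $C^1$. By the implicit function theorem, there is a graph $I=J_0(\theta)=I_z+O(m^{-\infty})$ on which the lift of $F^m$ satisfies
$$F^m(\theta,J_0(\theta))=(\theta+z,J_1(\theta)).$$
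The form $F^*(I\cdot d\theta)-I\cdot d\theta$ is closed and vanishes on $T$, so it is exact near $T$. Hence $(J_1-J_0)\cdot d\theta$ is exact on $\mathbb T^d$, and it vanishes somewhere. This gives a fixed point $x=(\theta,I_z+O(m^{-\infty}))$ of $F^m$.

By Lemma 5, $\pi Gx=\pi F^ix$ for some $0\le i<m$. The maps $\theta\mapsto\pi\Sigma(\theta,I_z)$ are uniformly bi-Lipschitz diffeomorphisms. So (10) gives
$$\beta(I_z)=iz/m+O(m^{-\infty})\pmod{\mathbb Z^d}.$$
Put $g=\beta\circ\Omega^{-1}$. Uniformly for $z\in\mathcal Q_m$, we have shown that
$$m\,g(z/m)=\nu_m(z)+O(m^{-\infty}),\qquad \nu_m(z)\in\mathbb Zz+m\mathbb Z^d.\tag{11}$$

**Arithmetic.** For neighbouring points $z,z+e_i$ of $\mathcal Q_m$, (11) gives
$$\nu_m(z+e_i)-\nu_m(z)=\partial_ig(\omega)+O(m^{-1/2}).$$
So $R=Dg(\omega)$ is an integer matrix, and $\nu_m(z)-Rz$ is constant on $\mathcal Q_m$ for large $m$.

Thus $g(y)-Ry$ oscillates by $O(m^{-\infty})$ on $\mathcal Q_m/m$. If its Taylor series at $\omega$ had a first nonconstant term, of degree $\ell$, the oscillation would be at least $cm^{-\ell/2}$. This is because the points $(z-m\omega)/\sqrt m$ become dense in the unit cube. Hence
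$$g(y)=Ry+g_0+O(|y-\omega|^\infty).$$
By (11), $\operatorname{dist}(mg_0,\mathbb Z^d)\to0$. Taking consecutive values of $m$ shows that $g_0\in\mathbb Z^d$.

For large $m$, (11) now gives $Rz\in\mathbb Zz+m\mathbb Z^d$ on $\mathcal Q_m$. So the quadratic map $z\mapsto Rz\wedge z$ vanishes modulo $m$ there. Its second difference in a fixed direction $k\in\mathbb Z^d$ is $2Rk\wedge k$. This is divisible by every large $m$, so it is zero. Every integer vector is therefore an eigenvector of $R$, and $R=n\,\mathrm{Id}$ with $n\in\mathbb Z$.

By (10), $G$ and $F^n$ have the same Taylor series along $T$. Both are analytic in the original coordinates, so $G=F^n$ near $T$.

Under the hypotheses of [Tr, Theorem 3.2], that theorem states that $G$ preserves $T_{\omega_0}$ and commutes with $F$ near it. This gives the last assertion of Part 3. ∎

### Proof of Part 2

The closure $\mathcal X$ of $\bigcup T_n$ is compact and invariant under $F_U$ and $G$. So $F_U\circ G$ and $G\circ F_U$ are both defined on an open neighbourhood of $\mathcal X$. Only finitely many components of this neighbourhood meet $\mathcal X$.

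By Part 1, the two compositions agree on every component that contains infinitely many $T_n$. All but finitely many $T_n$ lie in such components, and Part 3 applies to each of them. ∎
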